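\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ed}{\mathcal{E}}
\newcommand{\Om}{\Omega}
\newcommand{\bOm}{\bar{\Omega}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\cum}{cum}
\DeclareMathOperator{\arcosh}{arcosh}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The Gaussian free field in interlacing particle systems\\ from a geometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}
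\maketitle

\begin{abstract}
Kuan proved that the height fluctuations of an interlacing determinantal process with a double integral kernel have, in the limit, the moments of a Gaussian free field. We give a shorter proof. The sum defining the height function is evaluated exactly under the integral sign, where it is a geometric series, and the limit is the residue at the crossing of the two contours. No saddle point expansion, oscillatory sum or matching of bulk and edge estimates is needed. For the growth model with a reflecting wall, the hypotheses are checked using two explicit circles.
\end{abstract}

\section{Introduction}
The motivating example is a growth model of Borodin and Kuan \cite{BK}.

\smallskip
\textbf{Particle system.} Level $n\geq 1$ carries $m_n=\lceil n/2\rceil$ particles at positions $x^n_1>x^n_2>\dots\geq 0$. Put $y=2x$ on odd levels and $y=2x+1$ on even levels. The particles interlace, meaning that $y^{n+1}_{k+1}<y^n_k<y^{n+1}_k$, and they start from $x^n_k=m_n-k$. Each particle attempts to change $x$ by $+1$ and by $-1$, each at rate $\frac12$. On odd levels, an attempt to go left from $x=0$ is turned into an attempt to go right. A jump is suppressed if it would break the interlacing with the level below. Otherwise it pushes the particles above as far as interlacing requires. The height $h(x,n)$ is the number of particles on level $n$ strictly to the right of $x$.

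\smallskip
\textbf{Liquid region.} Fix $\tau>0$ and observe the system at time $t=N\tau$. Let
\begin{equation}\label{wallG}
u(z)=\frac{z+z^{-1}}2,\qquad G(\nu,\eta,z)=\tau u(z)+\eta\log(u(z)-1)-\nu\log z .
\end{equation}
The liquid region $\D$ is the set of $(\nu,\eta)$ for which $G$ has a critical point $\Om(\nu,\eta)$ in $\{|z|>1,\ \Im z>0\}$.

\smallskip
\textbf{Gaussian free field fluctuations.} The Gaussian free field on a domain has the Dirichlet Green's function as its covariance, and its moments at distinct points are given by Wick's formula. These are the limiting moments of the height.

\begin{theorem}[Kuan \cite{K}]\label{wall}
Let $p_j=(x_j,n_j)$, $1\leq j\leq k$, be sites such that $(x_j/N,n_j/2N)$ converge to distinct points $\varkappa_j\in\D$, and put $\Om_j=\Om(\varkappa_j)$. Then
\[
\lim_{N\to\infty}\E\prod_{j=1}^k\sqrt\pi\,\bigl(h(p_j)-\E h(p_j)\bigr)
=\sum\prod_{\{i,j\}}\frac1{2\pi}\log\left|\frac{u(\Om_i)-u(\bOm_j)}{u(\Om_i)-u(\Om_j)}\right|,
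\]
where the sum is over the partitions of $\{1,\dots,k\}$ into pairs, and is zero for odd $k$.
\end{theorem}

The statement printed in \cite{K} has $1/N$ in place of $\sqrt\pi$ and omits the modulus. The version above is the one given by the general covariance formula of that paper.

\smallskip
\textbf{Idea of proof and earlier work.} Theorem \ref{wall} is a case of the main theorem of \cite{K}, which is Theorem \ref{main} below. It concerns any interlacing process whose kernel is a double integral of $e^{NG_p(z)-NG_{p'}(w)}f(z,w)$. A few hypotheses that \cite{K} uses tacitly have to be written out, and Remark \ref{compare} lists them.

The proof in \cite{K} follows Kenyon \cite{Ke} and Borodin and Ferrari \cite{BF}. It writes the height as a sum along a path, expands the kernel at the saddle points, and then sums the expansions. This requires error terms that are controlled as the saddle points merge, a separate bound at the edge of the liquid region, and an estimate for the oscillating terms. Later proofs of pointwise moment convergence from such kernels also estimate first and sum afterwards; see \cite{P,BN,DFZ}. Algebraic methods such as \cite{BG,D2} avoid this analysis, but they treat averages of the height and not its values at points.

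We sum first. A site $p=(x,n)$ enters a cumulant only through $e^{NG_p(z)-NG_p(w)}$, which is geometric in $x$. The sum over a horizontal segment therefore leaves two boundary terms, each with a simple pole at $z=w$. Moving the contours to the saddle point of an endpoint makes its boundary term small. What remains is the residue, and this is already the integrand of the limit. The same computation applies to a segment that crosses the edge.

The closest earlier idea is that of Duits \cite{D}. To avoid boundary estimates for the variance of smooth averages in a related model, he converts the sums to a quadruple integral before taking asymptotics. Here the summation is done one short segment at a time, which handles pointwise cumulants of every order. Extracting a limit from the residue of crossing contours is Okounkov's argument for the sine kernel \cite{O}. Proposition \ref{loz} and the cycle identity in Section \ref{wallalg} are known from \cite{BF,K} and \cite{Ke} respectively, and we include their short proofs. The only result we quote is the formula for the kernel of the wall model.

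\smallskip
\textbf{Outline of paper.} Section \ref{general} states and proves the general theorem. Section \ref{specific} deduces Theorem \ref{wall}. Section \ref{lemmas} contains two elementary lemmas about contours.

\section{General Results}\label{general}
\subsection{Statement of the main theorem}

For each $N$, let $X\subset\Z\times\Z_{\geq1}$ be a determinantal point process with kernel $K$. It is the system at time $N\tau$, and we suppress $\tau$. Level $n$ carries a fixed number $m_n$ of particles $x^n_1>x^n_2>\cdots$, where $\delta_n=m_{n+1}-m_n\in\{0,1\}$ and
\[
x^{n+1}_{k+1}-\delta_n<x^n_k\leq x^{n+1}_k-\delta_n .
\]
The height $h$ is defined as in the introduction.

Attach a black and a white triangle to each site. A \emph{lozenge} $(p,p')$ joins the black triangle at $p=(x,n)$ to the white triangle at $p'$. It has type I, II or III according as $p'$ is $(x,n)$, $(x-1+\delta_n,n+1)$ or $(x+\delta_n,n+1)$. Interlacing says that the particles are the type I lozenges of a tiling in which only type III occurs far to the right. The type II lozenge at $(x+1,n)$ has indicator $h(x+\delta_n,n+1)-h(x,n)$.

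\smallskip
\emph{The function $G$.} Let $O\subset\C$ be open and symmetric under conjugation. Let
\begin{equation}\label{affine}
G(\nu,\eta,z)=G(0,\eta,z)+\nu g(z)
\end{equation}
be $C^1$ in $(\nu,\eta)$ and holomorphic in $z\in O$, with $G(\bar z)=\overline{G(z)}$ and $g'\neq0$. For $a=(\nu,\eta)$ write $G_a=G(a,\cdot)$. Let $\D\subset\R\times\R_+$ be an open set whose horizontal sections are intervals. Their right endpoints $q_2(\eta)$ are finite and continuous in $\eta$, and they form the \emph{edge} $\Ed$. Let $a\mapsto\Om_a$ be a continuous injection of $\D\cup\Ed$ into $O$ with $G_a'(\Om_a)=0$, such that
\begin{equation}\label{nondeg}
\Im\Om_a>0,\quad G_a''(\Om_a)\neq0\quad\text{on }\D;\qquad
\Om_a\in\R,\quad G_a'''(\Om_a)>0>g'(\Om_a)\quad\text{on }\Ed .
\end{equation}
To the right of $\Ed$, set $\Om_{(\nu,\eta)}=\Om_{(q_2(\eta),\eta)}$. Put $\Phi_a=\Re G_a(\Om_a)$. For a site $p$, the symbols $G_p,\Om_p,\Phi_p$ refer to the point $p/N$.

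\smallskip
\emph{Local steepest descent paths.} Given $a\in\D\cup\Ed$ and a small $r>0$, let $U$ be the union of the closed discs of radius $r$ about $\Om_a$ and $\bOm_a$.
\begin{itemize}
\item If $a\in\D$, choose $\omega$ with $\omega^2G_a''(\Om_a)<0$. Let $\gamma,\gamma'$ be the diameters of the upper disc in the directions $\omega$ and $i\omega$.
\item If $a\in\Ed$, let $\gamma,\gamma'$ be the radii leaving $\Om_a$ in the directions $e^{i\pi/4}$ and $e^{3i\pi/4}$.
\end{itemize}
Complete each of $\gamma,\gamma'$ by its mirror image in $\R$, traversed backwards. We call $U,\gamma,\gamma'$, together with a neighbourhood $V$ of $a$, a \emph{chart} centred at $a$.

\begin{definition}\label{normal}
With these data, the process is \emph{normal} if the following hold.
\begin{enumerate}
\item[(1)] For all sites with $x\geq L$,
\begin{equation}\label{kast}
\sum_{p':\,(p_0,p')\text{ is a lozenge}}K(p,p')=\one_{p=p_0},\qquad
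\sum_{p:\,(p,p_0)\text{ is a lozenge}}K(p,p')=\one_{p'=p_0}.
\end{equation}
Here $L=-\infty$, or $L$ is a constant and $\D\subset\{\nu>0\}$. Moreover, if a type II lozenge $(p,p')$ moves to $+\infty$ along its row, with $N,p_1,p_2$ fixed, then
\begin{equation}\label{decay}
K(p,p')\to0,\qquad K(p,p_1)K(p_2,p')\to0 .
\end{equation}
\item[(2)] Each $a\in\D\cup\Ed$ has a chart of every small radius, with the following property. For two such charts with $U_1\cap U_2=\emptyset$ there is $\kappa>0$ such that, uniformly in sites $p\in NV_1$ and $p'\in NV_2$ on levels $n,n'$,
\begin{equation}\label{rep}
\frac{\mathcal C(p')}{\mathcal C(p)}K(p,p')=\frac1{(2\pi i)^2}\int_{\gamma_1}dz\int_{\gamma_2'}dw\;e^{NG_p(z)-NG_{p'}(w)}f_{nn'}(z,w)+O\bigl(e^{N(\Phi_p-\Phi_{p'}-\kappa)}\bigr).
\end{equation}
The conjugating function $\mathcal C$ may depend on the chart, and $\mathcal C(p)/\mathcal C(p')$ is bounded on lozenges. The $f_{nn'}$ are holomorphic and uniformly locally bounded on $O^2\setminus\{z=w\}$. There is one function $f$, holomorphic on the same set, such that $\prod_jf_{n_jn_{j+1}}(z_j,z_{j+1})=\prod_jf(z_j,z_{j+1})$ for all cyclic products.
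\item[(3)] For $k\geq3$, $\ \sum_\sigma\prod_{j=1}^kf(z_j,z_{\sigma(j)})=0$, where $\sigma$ runs over the $k$-cycles in $S_k$.
\item[(4)] On each horizontal section of $\D$, $\Im g(\Om_a)\notin\pi\Z$ for almost every $a$.
\item[(5)] If $p/N$ tends to a point strictly to the right of $\Ed$, then $\E h(p)$ decays faster than any power of $N$.
\end{enumerate}
\end{definition}

\begin{remark}\label{compare}
This is Definition 2.1 of \cite{K} with its tacit assumptions written out.

(a) Condition (1) consists of four of the six kernel relations required there. Condition (2) is the steepest descent formula, with the exponentially small parts of the contours removed as in Section \ref{wallan}. Reversing the convention for $\gamma'$ only replaces $f$ by $-f$. Condition (3) is the cycle condition. Condition (4) is the condition on the oscillating phase, without its rate.

(b) The covariance formula of \cite{K} treats $\partial_\nu\partial_zG$ as a function of $z$ alone. Up to conjugation, this is \eqref{affine}. The proof in \cite{K} follows horizontal lines inside $\D$, applies the kernel asymptotics uniformly to pairs of points on them, divides by $G''$, and uses that $|G''|$ has exact order $(q_2-\nu)^{1/2}$. This accounts for the assumption on sections, the uniformity in (2), the injectivity of $\Om$, and \eqref{nondeg}. On $\Ed$, the signs of $G'''$ and $g'$ must be opposite, because the critical points are not real for $\nu<q_2$. The map $z\mapsto-z$ exchanges the two possible cases.

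(c) The proof in \cite{K} takes for granted that particles to the right of $Nq_2$ may be ignored. In its place we assume (5), and we let the charts centred on $\Ed$ extend slightly past $\Ed$. If one grants that assertion instead, the paths below can stop at $\Ed$ and neither addition is needed. We claim nothing in the absence of any such assumption. For the wall model, all the conditions are proved in Section \ref{specific}.
\end{remark}

Given distinct $\varkappa_1,\dots,\varkappa_k\in\D$, let $\pi_j$ be the path that rises from $\varkappa_j$ by a small amount and then runs right to $\Ed$. Choose the rises distinct, with points further left rising higher, so that the paths are disjoint. The curve $\Om(\pi_j)$ and its mirror image form a path $\Gamma_j$ from $\bOm_j$ to $\Om_j$, where $\Om_j=\Om_{\varkappa_j}$. The $\Gamma_j$ are disjoint.

\begin{theorem}\label{main}
Let the process be normal, and let $p_j$ be sites such that $p_j/N$ converge to distinct points $\varkappa_j\in\D$. Then
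\[
\lim_{N\to\infty}\E\prod_{j=1}^k\bigl(h(p_j)-\E h(p_j)\bigr)=\sum\prod_{\{i,j\}}\mathcal G(\Om_i,\Om_j),\qquad
\mathcal G(\Om_i,\Om_j)=\frac1{(2\pi)^2}\int_{\Gamma_i}\int_{\Gamma_j}\frac{f(z,w)f(w,z)}{g'(z)g'(w)}\,dw\,dz,
\]
where the sum is over the partitions of $\{1,\dots,k\}$ into pairs.
\end{theorem}

\subsection{Algebraic steps in the proof of Theorem \ref{main}}

\begin{proposition}\label{loz}
A finite set $S$ of lozenges $(p_j,p_j')$ in the region $x>L$ occurs in the tiling with probability $D(S)=\det[K(p_i,p_j')]$.
\end{proposition}
\begin{proof}
We use induction on the number of lozenges not of type I. If there are none, this is the definition of $K$. Fix $S$, and let $\Delta(\ell)$ be the probability of $S\cup\{\ell\}$ minus $D(S\cup\{\ell\})$. By induction, $\Delta$ vanishes on type I lozenges.

The sum of $\Delta$ over the three lozenges containing any given triangle is zero. Indeed, the probabilities add up to that of $S$. The determinants add up to $D(S)$: if $S$ does not cover the triangle, this follows from \eqref{kast} by linearity in the last row or column, and otherwise the determinants with $\ell\notin S$ have a repeated row or column.

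Hence $|\Delta|$ is constant along each row of alternating type II and type III lozenges. As a type II lozenge moves to $+\infty$, its probability tends to zero, and so does the determinant, by \eqref{decay}. So $\Delta=0$.
\end{proof}

Grouping the permutations in a determinant by their cycles gives the relation between moments and cumulants. So for distinct lozenges $\ell_j=(p_j,p_j')$, the joint cumulant of their indicators is
\begin{equation}\label{cyc}
\cum(\one_{\ell_1},\dots,\one_{\ell_k})=(-1)^{k-1}\sum_{\sigma\ k\text{-cycle}}\ \prod_{j=1}^kK(p_j,p'_{\sigma(j)}).
\end{equation}
Each unit increment of $h$ is given by one lozenge. The difference $h(x-1,n)-h(x,n)$ is the indicator of the type I lozenge at $(x,n)$. The difference $h(x,n+1)-h(x,n)$ is the indicator of the type II lozenge at $(x+1,n)$ if $\delta_n=0$, and is one minus that of the type III lozenge at $(x,n)$ if $\delta_n=1$. We call these the lozenges crossed by the step.

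\subsection{Analysis steps in the proof of Theorem \ref{main}}

Fix a chart with $r$ and $V$ small enough for Lemma \ref{contours}. For $p/N\in V$, that lemma deforms $\gamma,\gamma'$ to contours $\gamma_p,\gamma_p'$ that meet only at $\Om_p,\bOm_p$ and satisfy
\begin{equation}\label{descent}
\Re G_p(z)\leq\Phi_p-c\,d(z)^\alpha,\qquad \Re G_p(w)\geq\Phi_p+c\,d(w)^\alpha,\qquad |z-w|\geq c\,(d(z)+d(w))
\end{equation}
for $z\in\gamma_p$ and $w\in\gamma_p'$. Here $d$ is the distance to $\{\Om_p,\bOm_p\}$. The exponent $\alpha$ is $2$ if the centre is in $\D$, and $3$ if it is in $\Ed$.

For a lozenge $\ell=(p,p')$ in $NV$ and a function $F$ holomorphic near $U\times U$, put
\[
\mu_\ell(F)=\frac1{(2\pi i)^2}\int_\gamma dz\int_{\gamma'}dw\;e^{NG_p(z)-NG_{p'}(w)}F(z,w),\qquad \|F\|=\max_{U\times U}|F| .
\]
Write $\mu_p$ when $p'=p$. If the centre is in $\D$, then moving to $\gamma_p,\gamma'_{p'}$ bounds this by two Gaussian integrals. Since $\Phi$ is $C^1$ in $\D$,
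\begin{equation}\label{crude}
|\mu_\ell(F)|\leq C\|F\|/N .
\end{equation}
The constant is uniform for centres in a compact subset of $\D$, and does not depend on $r$. The next proposition is the heart of the proof.

\begin{proposition}\label{tele}
Suppose that $e^g$ is injective near $U$. If $p_1=(x_1,n)$ and $p_2=(x_2,n)$ lie in $NV$ with $x_1<x_2$, then
\[
\sum_{x_1<x\leq x_2}\mu_{(x,n)}(F)=\frac1{2\pi i}\left(\int_{\Om_{p_1}}^{\Om_{p_2}}-\int_{\bOm_{p_1}}^{\bOm_{p_2}}\right)\frac{F(z,z)}{g'(z)}\,dz+O\bigl(N^{-1/3}\|F\|\bigr),
\]
with paths of integration in $U$.
\end{proposition}
\begin{proof}
By \eqref{affine}, increasing $x$ by one multiplies the integrand of $\mu_{(x,n)}$ by $e^{g(z)-g(w)}$. So the sum equals $T_{p_1}(\gamma,\gamma')-T_{p_2}(\gamma,\gamma')$, where
\[
T_p(\gamma,\gamma')=\frac1{(2\pi i)^2}\int_\gamma dz\int_{\gamma'}dw\;\frac{e^{NG_p(z)-NG_p(w)}F(z,w)}{e^{g(w)-g(z)}-1}.
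\]
The integrand has the form $Q(z,w)/(w-z)$, with $Q$ holomorphic and $Q(z,z)=F(z,z)/g'(z)$. In particular $Q(z,z)$ does not depend on $p$. Let $P$ be a primitive of it on $U$.

Now replace $\gamma,\gamma'$ by $\gamma_p,\gamma_p'$. We use Lemma \ref{crossing} when $z,w$ are in the same disc, and Cauchy's theorem otherwise. With $a$ the centre of the chart, this gives
\[
T_p(\gamma,\gamma')=T_p(\gamma_p,\gamma_p')+\frac{P(\Om_a)-P(\bOm_a)}{2\pi i}-\frac{P(\Om_p)-P(\bOm_p)}{2\pi i}.
\]
The middle term cancels in the difference, and the last term gives the stated integral. Finally, by \eqref{descent},
\[
|T_p(\gamma_p,\gamma_p')|\leq C\|F\|\int_0^\infty\!\!\int_0^\infty\frac{e^{-cN(s_1^\alpha+s_2^\alpha)}}{s_1+s_2}\,ds_1\,ds_2=O\bigl(N^{-1/\alpha}\|F\|\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to show that $\cum(h(p_1),\dots,h(p_k))$ tends to $\mathcal G(\Om_1,\Om_2)$ for $k=2$, and to zero for $k\geq3$.

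Consider disjoint paths from the $\varkappa_j$ to $\Ed$, either the $\pi_j$ or horizontal ones. Cut each into finitely many pieces, each inside one chart. The last piece has a chart centred on $\Ed$, and we prolong it slightly past $\Ed$. The other pieces have charts centred in $\D$. Since $\Om$ is injective, we can keep the sets $U$ of different paths inside fixed disjoint compact subsets of $O$.

Follow these paths on the lattice, starting from $p_j$. By (5) and the bound $0\leq h\leq m_n=O(N)$, the heights at the far ends change the cumulant by $o(1)$. What remains of $h(p_j)$ is a constant plus a signed sum of the indicators of the lozenges crossed.

Insert \eqref{rep} into \eqref{cyc}. By \eqref{descent}, each integral in \eqref{rep} is $O(e^{N(\Phi_p-\Phi_{p'})})$, and these factors have a bounded product around a cycle. The error terms therefore contribute $O(N^ke^{-\kappa N})$, and
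\begin{equation}\label{master}
\cum(h(p_1),\dots,h(p_k))=(-1)^{k-1}\sum_\sigma\sum_{\ell_1,\dots,\ell_k}\Bigl(\bigotimes_j\beta_{\ell_j}\mu_{\ell_j}\Bigr)\Bigl(\prod_jf_{n_jn'_{\sigma(j)}}(z_j,w_{\sigma(j)})\Bigr)+o(1).
\end{equation}
Here $\ell_j$ runs along the $j$th path, $n_j$ and $n_j'$ are the levels of its two triangles, and $\mu_{\ell_j}$ acts on $(z_j,w_j)$. The weight $\beta_\ell$ collects the sign and the conjugating factor. It is $1$ for horizontal steps and is bounded for vertical steps.

\smallskip
\emph{Step 1: the $\varkappa_j$ lie at distinct heights.} Use horizontal paths. For small $r$, the function $e^g$ is injective near $U$ unless the centre is a point $a\in\D$ with $\Im g(\Om_a)\in\pi\Z$. Suppose first that there is no such point on the paths. Apply Proposition \ref{tele} to each piece, one pair $(z_j,w_j)$ at a time. This sets $w_j=z_j$, so the $f_{nn'}$ can be replaced by $f$. The integrals from the $j$th path join up to $-\frac1{2\pi i}\int_{\Gamma_j}dz_j/g'(z_j)$, where $\Gamma_j$ now comes from the horizontal path. Hence
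\begin{equation}\label{limit}
\cum(h(p_1),\dots,h(p_k))\longrightarrow-\frac1{(2\pi i)^k}\int_{\Gamma_1}\!\cdots\!\int_{\Gamma_k}\sum_\sigma\prod_{j=1}^k\frac{f(z_j,z_{\sigma(j)})}{g'(z_j)}\,dz_j .
\end{equation}
By (3), the limit is zero for $k\geq3$.

If there are exceptional points, they form a compact null set by (4), and it avoids the last pieces. Keeping the last pieces fixed, cover this set by pieces of total length $\varepsilon$. By \eqref{crude}, omitting them changes \eqref{master} by $O(\varepsilon)$. It also changes the integral in \eqref{limit} by $O(\varepsilon)$. So \eqref{limit} still holds.

\smallskip
\emph{Step 2: the general case.} Use the paths $\pi_j$. Let $p_j^\varepsilon$ be the site reached after a fraction $\varepsilon$ of the vertical part of $\pi_j$. Formula \eqref{master} also holds for the sites $p_j^\varepsilon$, with the same charts and with the initial $O(\varepsilon N)$ lozenges of each path removed. By \eqref{crude}, those lozenges contribute $O(\varepsilon\|F\|)$ in total. Each whole path contributes $O(\|F\|)$, by \eqref{crude} and by Proposition \ref{tele} for its last piece. So the two cumulants differ by $O(\varepsilon)+o(1)$.

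For small $\varepsilon>0$, the limits of $p_j^\varepsilon/N$ lie at distinct heights, and Step 1 applies to them. Letting $\varepsilon\to0$ settles $k\geq3$. For $k=2$, raise the two horizontal paths of Step 1 until they become the tails of $\pi_1$ and $\pi_2$. They stay disjoint, so by Cauchy's theorem the integral in \eqref{limit} does not change. As $\varepsilon\to0$, it tends to $\mathcal G(\Om_1,\Om_2)$.
\end{proof}

\section{Specific Results}\label{specific}
\subsection{The particle system with a wall}

We return to the model of the introduction, for which $\delta_n$ is $0$ for odd $n$ and $1$ for even $n$. We now give the site $(x,n)$ the macroscopic coordinates $(x/N,n/2N)$; the factor $2$ merely relabels $\eta$ in Section \ref{general}. Only sites with $x\geq1$ are needed. For $p=(x,n)$, define a polynomial $J_p$, a measure $\varpi_n$ on $[-1,1]$ and a function $\lambda_n$ by
\[
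\begin{array}{llll}
n\text{ odd:}& J_p(u(z))=\frac12(z^x+z^{-x}),& \varpi_n(ds)=\frac2\pi(1-s^2)^{-1/2}\,ds,& \lambda_n(z)=2;\\[4pt]
n\text{ even:}& J_p(u(z))=\sum_{|j|\leq x}z^j,& \varpi_n(ds)=\frac1\pi(1-s)^{1/2}(1+s)^{-1/2}\,ds,& \lambda_n(z)=1-z^{-1}.
\end{array}
\]
Put
\[
A_p(z)=\lambda_n(z)z^{-x}(u(z)-1)^{m_n}e^{tu(z)},\qquad B_p(v)=J_p(v)(v-1)^{-m_n}e^{-tv}.
\]
Then $B_p(u(w))=1/A_p(w)+1/A_p(1/w)$. Borodin and Kuan \cite[Theorems 3.12 and 4.1]{BK} proved that the process at time $t$ is determinantal, with kernel
\[
K(p,p')=\int_{-1}^1J_p(s)(s-1)^{m_n}e^{ts}\left(\frac1{2\pi i}\oint\frac{B_{p'}(v)}{s-v}\,dv+\one_{n\geq n'}B_{p'}(s)\right)\varpi_n(ds),
\]
where the contour surrounds $[-1,1]$ counterclockwise.

For $F$ holomorphic near $[-1,1]$, the substitution $s=\cos\theta$ gives
\[
\int J_pF\,d\varpi_n=\frac1{2\pi i}\oint\lambda_n(z)z^{-x}F(u(z))\frac{dz}z .
\]
We take the last integral over a circle $|z|=R>1$, whose image under $u$ is an ellipse. The indicator term cancels the residue at $v=u(z)$, as in \cite{D}. Therefore
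\begin{equation}\label{kernel}
K(p,p')=\frac1{(2\pi i)^2}\oint_{|z|=R}\frac{dz}z\oint_{|v-1|=\rho}dv\;\frac{A_p(z)B_{p'}(v)}{u(z)-v},
\end{equation}
where the $v$-circle lies inside the ellipse if $n\geq n'$, and surrounds it if $n<n'$. The inside version exceeds the outside version by
\[
I(p,p')=\frac1{2\pi i}\oint A_p(z)B_{p'}(u(z))\frac{dz}z,
\]
which equals $\one_{x=x'}$ when $n=n'$.

\begin{theorem}\label{isnormal}
After a conjugation of $K$, this process is normal, with $G$ as in \eqref{wallG} and
\[
g(z)=-\log z,\qquad f(z,w)=\frac{u'(w)}{z\,(u(z)-u(w))}.
\]
\end{theorem}

This implies Theorem \ref{wall}. Indeed, with $v_j=u(z_j)$,
\begin{equation}\label{cauchy}
\prod_j\frac{f(z_j,z_{\sigma(j)})}{g'(z_j)}\,dz_j=\prod_j\frac{dv_j}{v_{\sigma(j)}-v_j},
\end{equation}
and so
\[
\mathcal G(\Om_1,\Om_2)=-\frac1{4\pi^2}\int_{u(\Gamma_1)}\int_{u(\Gamma_2)}\frac{dv_2\,dv_1}{(v_1-v_2)^2}
=\frac1{2\pi^2}\log\left|\frac{u(\Om_1)-u(\bOm_2)}{u(\Om_1)-u(\Om_2)}\right| .
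\]
No branch of the logarithm needs to be tracked, because the integral is real by symmetry.

\subsection{Algebraic steps in the proof of Theorem \ref{isnormal}}\label{wallalg}

\emph{Condition (1).} We take $L=2$. Let $\mathcal C(x,n)=(-1)^x(-2)^{\lfloor n/2\rfloor}$, and conjugate $K$ by using $\tilde A_p=\mathcal C(p)A_p$ and $B_p/\mathcal C(p)$ in \eqref{kernel}. For both parities of $n$,
\[
\tilde A_{(x+1,n)}=-z^{-1}\tilde A_{(x,n)},\qquad \tilde A_{(x+\delta_n,n+1)}=-(1-z^{-1})\tilde A_{(x,n)} .
\]
Hence $\tilde A$ sums to zero over the three black neighbours of a white triangle, and $1/\tilde A$ sums to zero over the three white neighbours of a black triangle. So the integrands in each sum in \eqref{kast} add up to zero. The three terms use the same contours, unless one of them has both arguments on the same level and uses the inside version while the other two use the outside version. In that case the sum is $I(p,p')=\one_{x=x'}$ for that term. This proves \eqref{kast}.

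For \eqref{decay}, formula \eqref{kernel} shows that $K(p,p_1)=O(R^{-x})$ for every $R$, while $K(p_2,p')$ grows at most exponentially in $x$. For a type II lozenge $(p,p')$, the inside version of \eqref{kernel} tends to zero, as one sees by taking $R$ large. Also $I(p,p')=0$ for large $x$, since its integrand is $O(z^{-2})$ at infinity. This proves \eqref{decay}.

\smallskip
\emph{Condition (3).} Every $k$-cycle arises by inserting $k$ between $i$ and $\sigma(i)$ in a $(k-1)$-cycle $\sigma$. The insertion multiplies $\prod_j(v_{\sigma(j)}-v_j)^{-1}$ by $(v_k-v_i)^{-1}-(v_k-v_{\sigma(i)})^{-1}$. These factors sum to zero over $i$, so \eqref{cauchy} gives (3).

\subsection{Analysis steps in the proof of Theorem \ref{isnormal}}\label{wallan}

\emph{The critical points.} Take $O=\{|z|>1\}\setminus(-\infty,-1)$. For $|z|\geq1$, introduce the coordinates
\[
\xi=\cosh\log|z|,\qquad \rho=|u(z)-1|=\xi-\cos\arg z .
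\]
They identify $\{|z|>1,\ \Im z>0\}$ with $\{\xi>1,\ |\xi-\rho|<1\}$. In these coordinates, $\Re G$ is
\[
S(\xi,\rho)=\tau\xi(\xi-\rho)+\eta\log\rho-\nu\arcosh\xi .
\]
The critical point equations are
\begin{equation}\label{crit}
\eta=\tau\xi\rho,\qquad \nu=\tau(2\xi-\rho)\sqrt{\xi^2-1}.
\end{equation}
For fixed $\eta$, the admissible values of $\xi$ form an interval, on which $\nu$ is strictly increasing. At its right end $\rho=\xi-1$, that is, $z\in(1,\infty)$. So $\D$ has intervals as sections, $q_2$ is continuous, and $\Om$ is a continuous injection on $\D\cup\Ed$. The roots of the cubic $2z^2(z-1)G'(z)$ have product $-1$, so
\[
G'(z)=\frac{\tau(z-\Om)(z-\bOm)(z+|\Om|^{-2})}{2z^2(z-1)} .
\]
This gives \eqref{nondeg}. Condition (4) holds because $0<\arg\Om<\pi$.

On all of $\{\xi\geq1,\ \rho>0\}$, the function $S$ is \emph{strictly convex in $\xi$ and strictly concave in $\rho$}. So if $(\xi_p,\rho_p)$ are the coordinates of $\Om_p$, then
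\begin{equation}\label{saddle}
S_p(\xi_p,\rho)\leq\Phi_p\leq S_p(\xi,\rho_p),
\end{equation}
with equality only at $\rho=\rho_p$ and at $\xi=\xi_p$, respectively. For $p$ to the right of $\Ed$, the first inequality persists. The second persists for $\xi\leq\xi_p$, which covers the whole circle $|v-1|=\rho_p$. We will also use $|J_p(u(w))|\leq(2x+1)|w|^x$ for $|w|\geq1$.

\smallskip
\emph{Condition (2).} Take charts with $U_1\cap U_2=\emptyset$ and small $V_1,V_2$. Call a term negligible if it fits into the error in \eqref{rep}. In \eqref{kernel}, put $R=|\Om_p|$, and then move the $v$-circle to radius $\rho_{p'}$.

This produces the integral of $\pm A_p(z)B_{p'}(u(z))/(2\pi iz)$ over the arc where $\rho<\rho_{p'}$ if $n\geq n'$, and over the arc where $\rho>\rho_{p'}$ if $n<n'$. In either case $\rho^{m_n-m_{n'}}\leq\rho_{p'}^{m_n-m_{n'}}$ on the arc. So this residue term is
\[
O\Bigl(N\exp\bigl[NS_p(\xi_p,\rho_{p'})-NS_{p'}(\xi_p,\rho_{p'})\bigr]\Bigr).
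\]
It is negligible by \eqref{saddle}, since $(\xi_p,\rho_p)$ and $(\xi_{p'},\rho_{p'})$ stay a positive distance apart. The one case not covered by \eqref{saddle} is that $p'$ lies to the right of $\Ed$ and $\xi_p>\xi_{p'}$. Then $\rho\geq\xi_p-1>\rho_{p'}$ on the whole $z$-circle, so $n>n'$ by \eqref{crit}, and the arc is empty.

In the double integral, $|u(z)-v|^{-1}$ has a uniformly bounded integral. Indeed, integration in $v$ leaves $O(1+|\log|\xi_p-\cos\arg z-\rho_{p'}||)$. By \eqref{saddle}, the parts with $z\notin U_1$ or $v\notin u(U_2)$ are therefore negligible. In the rest, put $v=u(w)$. The term $1/A_{p'}(1/w)$ is negligible, because it carries an extra factor $|w|^{-2x'}$. The integrand is now that of \eqref{rep}, with
\[
f_{nn'}(z,w)=\frac{\chi_n(z)}{\chi_{n'}(w)}f(z,w),\qquad \chi_n=\lambda_n\,(u-1)^{m_n-n/2}.
\]
The factors $\chi_n$ depend only on the parity of $n$, and they cancel in cyclic products.

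It remains to straighten the arcs. Consider the two arcs $\xi=\xi_a$ and $\rho=\rho_a$ belonging to the centre $a$ of a chart. For small $r$, the sign of $\Re G_a-\Phi_a$ divides each boundary circle of $U$ into alternating valleys and hills, four if $a\in\D$ and six if $a\in\Ed$. By \eqref{saddle}, the first arc ends in valleys and the second in hills.
\begin{itemize}
\item If $a\in\D$, each arc has nearly antipodal ends. The second arc crosses the first from right to left at $\Om_a$, since $\xi$ decreases along it.
\item If $a\in\Ed$, both arcs are vertical at $\Om_a$ and point upwards. So they end in the valley and the hill adjacent to the direction $i$.
\end{itemize}
Thus, for a suitable sign of $\omega$, the arcs join the same valleys as $\gamma$ and the same hills as $\gamma'$, in the same order. This persists for all points of a small $V$, depending only on $a$ and $r$. Sliding the ends within these valleys and hills costs a negligible amount, and Cauchy's theorem gives \eqref{rep}.

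\smallskip
\emph{Condition (5).} Let $p=(x,n)$ lie to the right of $\Ed$. In \eqref{kernel} with $p'=p$, take $\rho=\rho_p$ and $R=e^{\epsilon}\Om_p$. The circle then lies inside the ellipse. The function $S$ at the edge point $(q_2,\eta)$ is stationary at $(\xi_p,\rho_p)$ and strictly concave in $\rho$. So on the $z$-circle it exceeds its critical value by at most $O(\epsilon^2)$. On the $v$-circle it is at least its critical value, and $|w|\leq\Om_p$ there. Hence
\[
K(p,p)\leq C_\epsilon\,x\exp\bigl[CN\epsilon^2-\epsilon(x-Nq_2)\bigr].
\]
For small $\epsilon$, the sum over $x\geq N(q_2+\varepsilon)$ is exponentially small in $N$. This completes the proof of Theorem \ref{isnormal}.\qed

\section{Contour Lemmas}\label{lemmas}

\begin{lemma}\label{contours}
Let $a\in\D\cup\Ed$, and take first $r$ and then $V$ small. For every $p\in V$ there are polygonal contours $\gamma_p,\gamma_p'$ in $U$ that pass through $\Om_p,\bOm_p$, have the same ends as $\gamma,\gamma'$, and satisfy \eqref{descent}. The constant $c>0$ does not depend on $p$. For $a\in\D$ one can take $c=\frac14\min(1,|G_a''(\Om_a)|)$.
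\end{lemma}
\begin{proof}
We describe the upper halves; the lower halves are their mirror images.

If $a\in\D$, join $\Om_p$ to the ends of $\gamma$ and $\gamma'$ by segments. Their directions are close to $\pm\omega$ and $\pm i\omega$, so Taylor's formula gives the first two bounds.

If $a\in\Ed$, let $\gamma_p$ run from $\Re\Om_p-\Im\Om_p$ to $\Om_p$, and then to the end of $\gamma$. Let $\gamma_p'$ run from $\Re\Om_p+\Im\Om_p$ to $\Om_p$, and then to the end of $\gamma'$. For $p\in\D\cup\Ed$ we have
\[
G_p'(z)=(z-\Om_p)(z-\bOm_p)k_p(z),
\]
where $k_p$ is a second divided difference of $G_p'$. So $k_p$ is uniformly close to $G_a'''(\Om_a)/2>0$. On $\gamma_p$, write $z=\Om_p+se^{i\theta}$ with $s$ real and $\theta$ close to $\pi/4$. Then $|z-\bOm_p|\geq|s|$, and $\arg(z-\bOm_p)$ lies in $[\pi/4,3\pi/4]$ up to a small error. Therefore
\[
\frac d{ds}\Re G_p(z)=s\,\Re\bigl(e^{2i\theta}(z-\bOm_p)k_p(z)\bigr)
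\]
has the sign of $-s$, and its modulus is at least a constant times $s^2$. If $p$ lies to the right of $\Ed$, then only $s\geq0$ occurs, and the derivative gains the term $(\nu-q_2)\Re(e^{i\theta}g'(z))$, which is negative. Integrating gives the first bound. On $\gamma_p'$ the angle $\theta$ is close to $3\pi/4$, which reverses all the signs and gives the second.

The third bound holds in the upper half-plane because the segments meet at $\Om_p$ at nearly right angles. If $z$ and $w$ lie in opposite half-planes, use $|z-w|\geq|z-\bar w|$.
\end{proof}

At $\Om_p$, the contour $\gamma_p$ passes from the left of $\gamma_p'$ to its right, and at $\bOm_p$ it does the opposite. If $\Om_p$ is real, the contours only touch. The same is true of $\gamma,\gamma'$ at $\Om_a,\bOm_a$.

\begin{lemma}\label{crossing}
Let $U$ be a closed disc, let $Q$ be holomorphic near $U\times U$, and let $P'(z)=Q(z,z)$. Let $\gamma,\gamma'$ be simple polygonal arcs in the interior of $U$, apart from four distinct ends on $\partial U$. Suppose that they meet at finitely many points $z_j$, at nonzero angles. Then
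\[
\int_\gamma dz\int_{\gamma'}dw\;\frac{Q(z,w)}{w-z}=\mathrm{const}+2\pi i\sum_j\epsilon_jP(z_j),
\]
where the constant depends only on $Q$, $P$ and the four ends. Here $\epsilon_j$ is $1$ if $\gamma$ passes from the left of $\gamma'$ to its right at $z_j$, is $-1$ in the opposite case, and is $0$ if the arcs only touch.
\end{lemma}
\begin{proof}
The integral converges absolutely. The quotient $(Q(z,w)-Q(z,z))/(w-z)$ is holomorphic, so its integral depends only on the ends. What remains is
\[
\int_\gamma P'(z)\Lambda(z)\,dz,\qquad \Lambda(z)=\int_{\gamma'}\frac{dw}{w-z}.
\]
The function $\Lambda$ is a branch of $\log\frac{w_+-z}{w_--z}$, where $w_\pm$ are the ends of $\gamma'$, and it jumps by $-2\pi i\epsilon_j$ at $z_j$. Its derivative extends holomorphically across $\gamma'$. This derivative and the values of $\Lambda$ at the ends of $\gamma$ depend only on the four ends. Integration by parts gives the formula.
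\end{proof}

\end{document}
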